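# Counting twisted $q$-opers in all Lie types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenkel, Koroteev, Sage and Zeitlin matched nondegenerate solutions of Bethe Ansatz equations with nondegenerate $Z$-twisted Miura–Plücker $(G,q)$-opers. They predicted that these describe the spectrum of a model attached to the Langlands dual quantum affine algebra. We prove the numerical form of this prediction for every simple $G$. The $Z$-twisted Miura opers with polynomial Plücker coordinates form a finite scheme containing all nondegenerate Bethe solutions. For every nonresonant twist, and for nonzero singular points in distinct $q$-orbits with arbitrary multiplicities, its length is a weight multiplicity of a tensor product of fundamental modules. In an explicit range of weights we deduce the exact generic number of nondegenerate Bethe solutions.

## 1. Introduction

### 1.1. Setting

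Let $G$ be a simply connected simple complex group of rank $r$, and let $q\in\mathbb C^\times$ not be a root of unity. As in [FKSZ], $B_\pm=HN_\pm$, $a_{ij}=\langle\alpha_j,\check\alpha_i\rangle$, and $c=s_1\cdots s_r$ for an arbitrary numbering of the nodes. Put $x_i(t)=\exp(te_i)$. An *orbit* is a set $aq^{\mathbb Z}\subset\mathbb C$, possibly $\{0\}$.

Fix monic polynomials $\Lambda_i(z)$ and $Z=\prod\zeta_i^{\check\alpha_i}\in H$, and put $\kappa_i=\alpha_i(Z)^{-1}$. A tuple $Q$ of monic polynomials $Q_i$ of degrees $m_i$ defines a Miura $(G,q)$-oper with regular singularities $\Lambda$:
$$\mathcal A_Q(z)=\prod_{i=1}^r g_i^{\check\alpha_i}x_i(\Lambda_i/g_i),\qquad g_i=\zeta_i\,Q_i(qz)/Q_i(z).$$
Set
$$P_i=\Lambda_i(z)\prod_{j<i}Q_j(z)^{-a_{ji}}\prod_{j>i}Q_j(qz)^{-a_{ji}},\qquad \lambda=\sum_i(\deg\Lambda_i)\check\omega_i,\qquad \mu=\lambda-\sum_i m_i\check\alpha_i .$$
After rescaling $Q^i_-$ by a constant, the $QQ$-system and the Bethe equations of [FKSZ] read
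$$\kappa_iQ_i(z)\tilde Q_i(qz)-Q_i(qz)\tilde Q_i(z)=P_i(z),\tag{1}$$
$$\kappa_iP_i(w)Q_i(w/q)+P_i(w/q)Q_i(qw)=0\quad\text{whenever }Q_i(w)=0.\tag{2}$$
The oper is *$Z$-twisted* if $\mathcal A_Q(z)=v(qz)Zv(z)^{-1}$ for some $v\in B_+(\mathbb C(z))$. The Miura–Plücker condition asks for this only on $r$ two-dimensional representations of $B_+$.

### 1.2. Previous results

The main theorem of [FKSZ, Theorems 6.1 and 6.4] is a bijection between nondegenerate $Z$-twisted Miura–Plücker opers and nondegenerate solutions of (1), or of (2). It does not count these objects, and it does not say which degenerate solutions should be kept.

These opers were shown to be $Z$-twisted under a further genericity hypothesis in [FKSZ, §7.3]. The same was shown in type $A$ in [KZ1], and for general $G$, under a condition on degrees, in [KZ2, Theorem 3.21]. Francone–Leclerc [FL] and Zeitlin [Z] identified the canonical coordinates of Miura $q$-opers with $q$-characters, and [Z] proves a local cancellation of their apparent poles. Those characters describe the auxiliary spaces of the model, not its space of states.

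Completeness theorems for chains of vector representations are known in type $A$ [MTV, MN, CLV]. Wronskian Bethe equations of type $D$ were studied in [FFK, EV]. For differential opers there is a theorem in all types [FFR]. For non-simply-laced $G$, the spaces of states are conjectured to be modules over the quantum affine algebra of ${}^L\widehat{\mathfrak g}$, and this is verified in a number of cases in [FHR]. To our knowledge, no count of twisted $q$-opers has been proved for general $G$, or even for all simply laced $G$.

### 1.3. New results

Let $V_i$ be the $i$th fundamental representation of $G$, with highest vector $\xi_i$. Let $\eta_i\in V_i^*$ extract the coefficient of $\xi_i$.

Call a $Z$-twisted Miura oper *polynomial* if all the Plücker covectors $\eta_iv(z)$ are polynomial in $z$. Call $Z$ *nonresonant* if $\alpha(Z)\notin q^{\mathbb Z}$ for every root $\alpha$. For such $Z$, the polynomial opers of weight $\mu$ form a closed subscheme $X_\mu(\Lambda,Z)$ of the affine space of tuples $Q$ (see §2).

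Call $\Lambda$ *separated* if $\prod_i\Lambda_i$ is nonzero at $0$ and vanishes at no more than one point of each orbit. Multiplicities are arbitrary, so the homogeneous chain $\Lambda_i=(z-1)^{n_i}$ is included.

Put $\mathfrak g'=\mathfrak g$ in types $ADE$. In types $B_r,C_r,F_4,G_2$, let $\mathfrak g'$ have type $A_{2r-1},D_{r+1},E_6,D_4$ respectively. The folding map $\pi$ from nodes of $\mathfrak g'$ to nodes of $\mathfrak g$ has no adjacent nodes in a fibre, and
$$a_{ij}=\sum_{\pi(j')=j}a'_{i'j'}\quad\text{if }\pi(i')=i.$$
Choose $\hbar$ with $\hbar^2=q$. Let $W_i$ be a fundamental $U_\hbar(\widehat{\mathfrak g}')$-module at a node over $i$, graded by coweights of $G$ through $\omega'_{i'}\mapsto\check\omega_{\pi(i')}$. Put
$$W(\lambda)=\bigotimes_iW_i^{\otimes\deg\Lambda_i}.$$
By [H], $W(\lambda)$ has the character of a tensor product of fundamental modules over the quantum affine algebra of ${}^L\widehat{\mathfrak g}$.

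**Theorem A.** *Let $Z$ be nonresonant. For all $\Lambda$ and $\mu$, the scheme $X_\mu(\Lambda,Z)$ is finite, of length at least $\dim W(\lambda)_\mu$. If $\Lambda$ is separated, it is a local complete intersection and*
$$\operatorname{length}X_\mu(\Lambda,Z)=\dim W(\lambda)_\mu .$$

The next theorem shows that this scheme contains all the solutions considered in [FKSZ]. Their nondegeneracy implies the following condition, which involves neither $\Lambda$ nor multiplicities.

**(N)** No orbit contains roots of both $Q_i$ and $Q_j$ for adjacent nodes $i,j$.

**Theorem B.** *Let $Z$ be nonresonant and $\Lambda$ arbitrary. For every polynomial solution of (1) satisfying (N), $\mathcal A_Q$ is a polynomial $Z$-twisted Miura oper.*

**Theorem C.** *Let $Z$ be nonresonant, and fix degrees with $2m_i<\deg\Lambda_i$ for all $i$. For $\Lambda$ outside a countable union of proper subvarieties, $X_\mu(\Lambda,Z)$ is reduced, and at each of its points the roots of $\prod_iQ_i\Lambda_i$ are simple, nonzero and in distinct orbits. The equations (2) then have exactly $\dim W(\lambda)_\mu$ solutions $Q$ with this property. They give all the polynomial solutions of (1) satisfying (N).*

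For example, take $G$ of type $C_2$, $\Lambda=(z-a,1)$ and $Q=(z-u,z-w)$ with $uw\neq0$, so that $\mu=0$. Then (2) is a quadratic equation for $w/u$ followed by a linear equation for $u$. Its two solutions match the zero weight space of $W_1=\mathbf 5\oplus\mathbf 1$.

We do not construct Hamiltonians on $W(\lambda)$, and we do not claim equality in Theorem A for non-separated $\Lambda$.

To prove Theorem A we show that the family of opers is finite (§2) and is flat at separated $\Lambda$ (§3). We compute its degree by letting $\kappa\to0$ (§4). The idea of degenerating the twist appears in [FH] and [KZ2]. The chains of flags in §3 are related to the bands of [FL] and the Bott–Samelson varieties of [KLLPW].

## 2. The family of opers and its finiteness

### 2.1. A unipotent equation

Write $N=N_+$, and let $\varphi_j:SL_2\to G$ be the simple root homomorphisms. The covector $\eta_i$ is fixed by $N_-$ and by $\varphi_j(SL_2)$ for $j\ne i$, and
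$$\eta_i\,\varphi_i\begin{pmatrix}a&b\\ *&*\end{pmatrix}=a\,\eta_i+b\,\eta_ie_i.\tag{3}$$
The map $n\mapsto(\eta_in)_i$ is a closed embedding of $N$, since it is the orbit map of a unipotent group with trivial stabilizer.

For $\beta=\sum\beta_i\alpha_i$ put $\kappa^\beta=\prod\kappa_i^{\beta_i}$. The rule $x_i(t)\mapsto x_i(\kappa_it)$ defines an endomorphism $n\mapsto\kappa\cdot n$ of $N$, also when some $\kappa_i$ vanish. Put
$$(\sigma n)(z)=\kappa\cdot n(qz),\qquad R_i=\frac{P_i(z)}{Q_i(z)Q_i(qz)},\qquad E=x_1(R_1)\cdots x_r(R_r).$$

Let $t(z)=\prod Q_i(z)^{\check\alpha_i}$, and choose $h_0\in H$ with $\alpha_i(h_0)=\zeta_i^{-1}\prod_{j>i}\zeta_j^{-a_{ji}}$. Moving torus factors to the outside gives
$$\mathcal A_Q=t(qz)\,Z\,h_0Eh_0^{-1}\,t(z)^{-1}.$$
Hence, up to a constant factor in $H$ on the right, the solutions $v\in B_+(\mathbb C(z))$ of $\mathcal A_Q=v(qz)Zv(z)^{-1}$ are $v=t\,h_0nh_0^{-1}$, where $n\in N(\mathbb C(z))$ satisfies
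$$\sigma n=En.\tag{4}$$

**Lemma 1.** *Let $S$ be a $\mathbb C$-algebra in which $1-q^k\kappa^\alpha$ is invertible for all $k\in\mathbb Z$ and all roots $\alpha>0$. Let $S'$ be one of $S[z]$, $S[z,z^{-1}]$, $S[[z]]$, $S[[z^{-1}]]$, $S((z))$, $S((z^{-1}))$. For every $E\in N(S')$, equation (4) has a unique solution in $N(S')$.*

*Proof.* Use root coordinates on $N$ and induct on height. The coordinate $\phi$ of a root $\alpha$ satisfies $\kappa^\alpha\phi(qz)-\phi(z)=F$, with $F\in S'$ already known. This is solved uniquely, coefficient by coefficient. ∎

Fix the degrees. Let $\mathcal Q$ be the affine space of tuples $Q$. Let $\mathcal P$ be the spectrum of the polynomial ring in the $\kappa_i$ and the non-leading coefficients of the $\Lambda_i$, localized at all $1-q^k\kappa^\alpha$. It is regular and integral. Let $\mathcal P^\times$ be the open part where all $\kappa_i\ne0$.

Over $\mathcal Q\times\mathcal P$, let $n$ be the solution of (4) in Laurent series in $z^{-1}$, and put
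$$\Psi_i=Q_i\,\eta_in .$$
Define $X^\times\subset\mathcal Q\times\mathcal P^\times$ by the vanishing of the coefficients of all negative powers of $z$ in all $\Psi_i$. Its fibres are the schemes $X_\mu(\Lambda,Z)$. At their points $n$ is rational, by the closed embedding above.

The function $n\mapsto\eta_inf_i\xi_i$ is the additive character of $N$ sending $x_j(t)$ to $\delta_{ij}t$. Applying it to (4) shows that $\tilde Q_i=\Psi_if_i\xi_i$ satisfies (1).

### 2.2. The lowest Plücker coordinate

We break the iterates of (4) into elementary steps. Write each integer $p\ge1$ as $p=rk+r+1-j$ with $1\le j\le r$, and set $j(p)=j$, $k(p)=k$. The nodes $j(p)$ thus run through $r,\dots,1,r,\dots,1,\dots$. Put
$$y_p=Q_j(q^kz),\qquad \ell_p=\kappa_j^k\Lambda_j(q^kz),\qquad \rho_p=\kappa_j^kR_j(q^kz).$$
Then
$$\rho_p=\frac{\ell_p}{y_py_{p+r}}\prod_{p<p'<p+r}y_{p'}^{-a_{j(p')j(p)}}.\tag{5}$$
For $p\ge0$ put
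$$u_p=x_{j(p)}(\rho_p)\cdots x_{j(1)}(\rho_1),\qquad t_p=\prod_{p<p'\le p+r}y_{p'}^{\check\alpha_{j(p')}},\qquad v_p=t_pu_p .$$
Equation (4) gives $\sigma^kn=u_{rk}n$. By (5), $\rho_p\,\alpha_{j(p)}(t_{p-1})=\ell_py_p/y_{p+r}$, so
$$v_pv_{p-1}^{-1}=\varphi_{j(p)}\begin{pmatrix}y_{p+r}/y_p&\ell_p\\0&y_p/y_{p+r}\end{pmatrix}.\tag{6}$$

Let $\bar\xi_i\in V_i$ be a lowest vector, of weight $-\omega_{i^*}$. By [YZ, Proposition 1.3] there is $h=h_i\ge1$ such that, in the dominance order,
$$\omega_i>c\,\omega_i>\dots>c^h\omega_i=-\omega_{i^*}.$$

**Lemma 2.** *There are a monomial $\kappa^\delta$ and a polynomial $L_i(z)$, equal to a nonzero constant times a monomial in the $\Lambda_j(q^kz)$ with $0\le k<h$, such that the following hold over $\mathcal Q\times\mathcal P$.*

*(a) $\Psi_i(z)\cdot Q_{i^*}(q^hz)(\sigma^hn)^{-1}\bar\xi_i=\kappa^\delta L_i(z)$.*

*(b) $\Psi_i\bar\xi_i=\kappa^\delta\,\overline\Psi_i$, where $\overline\Psi_i\equiv L_i(z)/Q_{i^*}(q^hz)\pmod{\kappa_{i^*}}$.*

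*Proof.* Put $\gamma_0=\omega_i$ and $\gamma_p=s_{j(p)}\gamma_{p-1}=\gamma_{p-1}-d_p\alpha_{j(p)}$ for $1\le p\le rh$. Then $\gamma_{rk}=c^k\omega_i$. Each node occurs once in each block of $r$ steps, so all $d_p\ge0$.

Expand $\eta_iu_{rh}^{-1}$ as a sum of terms
$$\prod_p\frac{(-\rho_p)^{\beta_p}}{\beta_p!}\cdot\eta_i\,e_{j(1)}^{\beta_1}\cdots e_{j(rh)}^{\beta_{rh}},$$
and attach to each term the weights $\nu_p=\omega_i-\sum_{p'\le p}\beta_{p'}\alpha_{j(p')}$.

Let $\eta^p$ be a nonzero covector supported on the extremal weight space $V_i[\gamma_p]$. Since $d_p\ge0$, we have $\eta^pe_{j(p)}=0$ and $\eta^{p-1}\in\mathbb C\,\eta^pf_{j(p)}^{d_p}$. So the Demazure module $\eta^pU(\mathfrak b_-)$ is stable under $e_{j(p)}$ and contains the preceding one. It is supported on weights $\ge\gamma_p$. Hence every nonzero term has $\nu_p\ge\gamma_p$ for all $p$.

The same argument from the right, with the modules $U(\mathfrak b_-)V_i[\gamma_p]$, shows that a nonzero term with $\nu_{rh}=\gamma_{rh}$ has $\nu_p\le\gamma_p$ for all $p$. Thus $\beta=d$ is the only such term, and it is nonzero. In it, each step crosses a whole $\alpha_{j(p)}$-string of length $d_p$. By (6),
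$$Q_i(z)Q_{i^*}(q^hz)\,\eta_iu_{rh}^{-1}\bar\xi_i=\eta_i\,v_0v_{rh}^{-1}\,\bar\xi_i=\mathrm{const}\cdot\prod_p\ell_p^{d_p}.$$
Call the right side $\kappa^\delta L_i$. Since $u_{rh}^{-1}=n(\sigma^hn)^{-1}$, this proves (a).

For (b), write $\Psi_i\bar\xi_i=Q_i\,\eta_iu_{rh}^{-1}(\sigma^hn)\bar\xi_i$. The contribution of a term $\beta$ is divisible by the monomial in $\kappa$ with exponent
$$\sum_{k=0}^{h-1}k(\nu_{rk}-\nu_{rk+r})+h(\nu_{rh}-\gamma_{rh})=\sum_{k=1}^h(\nu_{rk}-\gamma_{rh}).$$
For $\beta=d$ the exponent is $\delta$, and the contribution is $\kappa^\delta L_i/Q_{i^*}(q^hz)$. For any other nonzero term, $\nu_{rh}$ is a non-lowest weight of $V_i$, so $\nu_{rh}\ge\gamma_{rh}+\alpha_{i^*}$. Its exponent is therefore at least $\delta+\alpha_{i^*}$. ∎

Define $X\subset\mathcal Q\times\mathcal P$ by requiring all $\Psi_i$ and all $\overline\Psi_i$ to be polynomial. Over $\mathcal P^\times$ this is $X^\times$. Equation (1) holds on $X$, and at any point of $X$
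$$\kappa_{i^*}=0\ \Longrightarrow\ Q_{i^*}(q^{h_i}z)\text{ divides }L_i(z).\tag{7}$$

**Lemma 3.** *At a complex point of $X^\times$, suppose that $\prod_j\Lambda_j$ vanishes at no more than one point of each orbit. Then $\Psi_i(b)\ne0$ for all $i$ and all $b\ne0$.*

*Proof.* Under $V_i\cong V_{i^*}^*$, the vector $Q_{i^*}n^{-1}\bar\xi_i$ corresponds to $\Psi_{i^*}$. So Lemma 2(a) expresses $L_i(z)$ as a constant bilinear form in $\Psi_i(z)$ and $\Psi_{i^*}(q^{h_i}z)$. If $\Psi_i(b)=0$, then $L_i(b)=0$ and $L_{i^*}(q^{-h_{i^*}}b)=0$. Thus $\prod\Lambda_j$ vanishes at $q^kb$ for some $k\ge0$ and also for some $k<0$, a contradiction. ∎

**Lemma 4.** *Consider a complex point of $X^\times$. If all $\Lambda_j(0)\neq0$, then all $Q_j(0)\ne0$. If all $\Lambda_j$ are monomials, so are all $Q_j$.*

*Proof.* Put $k_j=\operatorname{ord}_0Q_j$, $\lambda_0=\sum(\operatorname{ord}_0\Lambda_j)\check\omega_j$ and $\mu_0=\lambda_0-\sum k_j\check\alpha_j$. Then $\operatorname{ord}_0R_j=\langle\alpha_j,\mu_0\rangle$.

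Using the adjoint torus, write $n=z^{\mu_0}n'z^{-\mu_0}$. Then $n'$ solves an equation (4) with a nonresonant twist $Z'$ and with $E'=\prod_jx_j(\text{unit of }\mathbb C[[z]])$. By Lemma 1, $n'$ is regular at $0$. Its value $n_0$ satisfies $n_0Z'=Z'E'(0)n_0$. If $n_0\in B_-wB_-$, it follows that
$$B_-wB_-\subset B_-s_1B_-\cdots B_-s_rB_-wB_- .$$
By the multiplication rule for Bruhat cells, each cell on the right is indexed by a subword of $s_1\cdots s_r$ times $w$. A letter can be omitted only if it would decrease the length at that stage. Only the empty subword gives $w$, so $s_jw<w$ for all $j$.

Hence $w=w_0$ and $\eta_in_0\bar\xi_i\ne0$. This gives the first formula below, and the same argument at $\infty$ gives the second:
$$\operatorname{ord}_0(\Psi_i\bar\xi_i)=\langle\omega_i+\omega_{i^*},\lambda_0\rangle-k_{i^*},\qquad \deg(\Psi_i\bar\xi_i)=\langle\omega_i+\omega_{i^*},\lambda\rangle-m_{i^*}.$$
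Both assertions follow from $0\le\operatorname{ord}_0\le\deg$. ∎

**Proposition 5.** *The morphism $X\to\mathcal P$ is finite.*

*Proof.* Give degree $1$ to $z$ and to the roots of $Q$ and $\Lambda$, and degree $0$ to $\kappa$. The ideal of $X$ is homogeneous. By graded Nakayama, it suffices to show that the non-leading coefficients of $Q$ are nilpotent on the locus of $X$ where all $\Lambda_j$ are monomials. The Nullstellensatz holds for countably generated $\mathbb C$-algebras, so we need only show that all $Q_j$ are monomials at complex points of this locus.

If $\kappa_j=0$, this follows from (7). Let $J$ be a connected component of the set of remaining nodes. Project (4) to the unipotent group of the simple subgroup with diagram $J$. We obtain the same equation for that subgroup, with the neighbouring monomials $Q_j$ absorbed into the $\Lambda_i$. Its covectors $\Psi_i$ are restrictions of the original ones, so they are polynomial. Now apply Lemma 4, whose proof does not use that $\Lambda$ is monic. ∎

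## 3. Local equations and flatness

Let $S$ be a finite-dimensional local $\mathbb C$-algebra, and take an $S$-point of $\mathcal Q\times\mathcal P^\times$. Roots of $Q_i$ will mean roots modulo the maximal ideal. Put $O_b=S[[z-b]]$ and $K_b=S((z-b))$. *Regular* means having entries in $O_b$.

A *solution along an orbit* is a family $n_b\in N(K_b)$, indexed by the points of the orbit, with $\kappa\cdot n_{qb}(qz)=E(z)n_b(z)$. It is *admissible* if all $Q_i\eta_in_b$ are regular. At a point $b$ which is not a root of any $Q_i$, this says that $n_b\in N(O_b)$.

**Lemma 6.** *The $S$-point lies in $X$ if and only if every orbit has an admissible solution.*

*Proof.* For a point of $X$, expand the rational solution $n$ at each $b$.

Conversely, let admissible solutions be given, and let $\Sigma$ be the set of nonzero roots of $\prod Q_i$. By partial fractions and induction along a central series of $N$, there is a rational $N$-valued function $g$ that is regular outside $\Sigma$ and lies in $n_bN(O_b)$ for $b\in\Sigma$. Then $g\in n_bN(O_b)$ for every $b\ne0$. Therefore $E'=(\sigma g)^{-1}Eg$ lies in $N(S[z,z^{-1}])$.

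By Lemma 1, $\sigma n'=E'n'$ has a solution in $N(S[z,z^{-1}])$. The product $gn'$ is a rational solution of (4), admissible at every $b\ne0$. By uniqueness in Lemma 1, it equals $n_0$ at $0$ and equals $n$ at $\infty$. So all $\Psi_i$ are polynomial. ∎

**Lemma 7.** *Fix an orbit, and let $J$ be the set of $i$ such that $Q_i$ has a root in it. Suppose that $J$ contains no adjacent nodes. Then an admissible solution exists if and only if, for each $i\in J$, equation (1) has a regular solution $\tilde Q_i$ along the orbit.*

*Proof.* Necessity follows by evaluating $Q_i\eta_in_b$ on $f_i\xi_i$.

For sufficiency put $\phi_i=\tilde Q_i/Q_i$, so that $\kappa_i\phi_i(qz)=\phi_i(z)+R_i$. The subgroups $x_i(\cdot)$, $i\in J$, commute. For $0\le j\le r$ put
$$g^{(j)}=\prod_{i\in J,\ i\le j}x_i(\phi_i(z))\prod_{i\in J,\ i>j}x_i(\kappa_i\phi_i(qz)),\qquad g=g^{(r)}.$$
Then $\sigma g=g^{(0)}$, and
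$$E':=(\sigma g)^{-1}Eg=\prod_{j=1}^r(g^{(j-1)})^{-1}x_j(R_j)\,g^{(j)}.$$
The factors with $j\in J$ equal $1$. For $j\notin J$ the factor is $\exp\big(R_j\operatorname{Ad}(g^{(j)})^{-1}e_j\big)$.

By the Serre relations, $\operatorname{Ad}(g^{(j)})^{-1}e_j$ has degree at most $-a_{ij}$ in $\phi_i(z)$ if $i<j$, and in $\phi_i(qz)$ if $i>j$. The function $R_j$ contains the factor $Q_i(z)^{-a_{ij}}$ in the first case and $Q_i(qz)^{-a_{ij}}$ in the second. Its denominator is a unit along the orbit. Hence $E'$ is regular along the orbit.

The equation $\sigma n'=E'n'$ now has a regular solution. On a nonzero orbit, start from $1$ at one point and propagate in both directions. At $0$, use Lemma 1. By (3), $gn'$ is admissible. ∎

**Proof of Theorem B.** By (N), Lemma 7 applies to every orbit, with $S=\mathbb C$. Now use Lemma 6. ∎

*Remark.* Nonresonance for the simple roots alone, which is the assumption in [FKSZ], is not enough. For $SL_3$ and $Q=(1,1)$, the entry $n_{23}$ must be a polynomial of degree $\deg\Lambda_2$, and
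$$\kappa_1\kappa_2\,n_{13}(qz)-n_{13}(z)=\kappa_2\Lambda_1(z)n_{23}(qz).$$
This has no rational solution if $\kappa_1\kappa_2=q^{-\deg\Lambda_1\Lambda_2}$.

**Proposition 8.** *Let $x$ be a complex point of $X^\times$ at which $\prod\Lambda_j$ vanishes at no more than one point of each orbit and $\operatorname{ord}_0\prod Q_j\le1$. Then $X\to\mathcal P$ is flat at $x$, and its fibre is a complete intersection at $x$.*

*Proof.* Let $\hat S$ be the completed local ring of $\mathcal Q\times\mathcal P$ at $x$. For an orbit containing $d$ roots of $\prod Q_j$, counted with multiplicity, we construct $d$ elements of $\hat S$. They will vanish in an Artinian quotient $S$ exactly when the orbit has an admissible solution over $S$.

This suffices. By Lemma 6, the ideal of $X$ in $\hat S$ is then generated by $\dim\mathcal Q$ elements. By Proposition 5, the quotient is a complete intersection of dimension $\dim\mathcal P$, finite over the completed local ring of $\mathcal P$. That ring is regular, so the quotient is free over it.

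If $d=0$, Lemma 7 shows that there is no condition.

*The orbit $\{0\}$, with a simple root of $Q_i$.* Write the left side of (1) as $\operatorname{Wr}(\tilde Q_i)$. At $x$,
$$\operatorname{Wr}(z^k)=(\kappa_iq^k-q)Q_i'(0)z^{k+1}+\cdots.$$
So $(\tilde Q,\epsilon)\mapsto\operatorname{Wr}(\tilde Q)+\epsilon$ is an isomorphism $S[[z]]\oplus S\to S[[z]]$ for $S=\mathbb C$, hence for every Artinian quotient $S$. Write $P_i=\operatorname{Wr}(\tilde Q)+\epsilon$. The elements $\epsilon$ are compatible as $S$ varies, and by Lemma 7 their limit is the required element of $\hat S$.

*A nonzero orbit.* Choose $a$ and $K$ so that all roots in the orbit are among the points $q^ka$ with $0<k<K$. An admissible solution has $n_a\in N(O_a)$. Multiplying it on the right by a regular $\sigma$-invariant family, we may assume $n_a=1$. Then $(\sigma^kn)_a=u_{rk}$. Admissibility at the points $q^ka$, $0\le k\le K$, implies it at all other points. So an admissible solution exists if and only if
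$$\eta_{j(p)}v_p\text{ is regular at }a\text{ for }1\le p\le rK.\tag{8}$$

We impose these conditions one at a time. Along the way we construct $g_p\in G(O_a)$ with $v_p\in N_-(K_a)g_p$, starting from $g_0=v_0$.

Suppose $g_{p-1}$ is constructed, and put $j=j(p)$. The group $N_-$ is the product of the root subgroup of $-\alpha_j$ and a subgroup normalized by $\varphi_j(SL_2)$. So (6) gives
$$v_p\in N_-(K_a)\,\varphi_j\begin{pmatrix}T_p&\ell_p\\ *&*\end{pmatrix}g_{p-1}$$
for some $T_p\in K_a$. By (3), $\eta_jv_p=(T_p\eta_j+\ell_p\eta_je_j)g_{p-1}$, and this is regular if and only if $T_p$ is. Evaluating on $\xi_j$ gives
$$y_{p+r}=T_p\,y_p+\ell_p\,\eta_je_jg_{p-1}\xi_j.\tag{9}$$
Thus the $p$th condition says that $y_p$ divides a known power series. By Weierstrass division it consists of $\operatorname{ord}_ay_p$ equations, the order being taken at $x$.

At $x$ the covector $\eta_jv_p$ does not vanish at $a$, by Lemma 3. So $T_p$ or $\ell_p$ is a unit. Complete the row $(T_p,\ell_p)$ to a matrix in $SL_2(O_a)$, and let $g_p$ be its image under $\varphi_j$ times $g_{p-1}$.

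This recursion can be run over $\hat S[[z-a]]$, taking $T_p$ to be the Weierstrass quotient. The coefficients of the remainders are then the required $\sum_p\operatorname{ord}_ay_p=d$ elements. ∎

## 4. The degree of the family

### 4.1. Limit cycles

We recall the specialization of zero-cycles. Let $U$ be a regular integral affine $\mathbb C$-scheme, and let $\mathcal X\subset\mathcal Q\times U$ be closed and finite over $U$, of generic degree $d$. List the $d$ geometric points of the generic fibre with multiplicity. Their coordinates are integral over $\mathcal O(U)$, so their symmetric functions lie in $\mathcal O(U)$. This defines a morphism $[\mathcal X]:U\to\operatorname{Sym}^d\mathcal Q$.

The cycle $[\mathcal X]_b$ is supported on the fibre $\mathcal X_b$. Over $\hat{\mathcal O}_{U,b}$ the scheme $\mathcal X$ splits into local pieces, so the multiplicity of a complex point $x$ is the rank of $\hat{\mathcal O}_{\mathcal X,x}$. If $\mathcal X$ is flat at $x$, this is the length of the fibre at $x$. Conversely, every morphism $U\to\operatorname{Sym}^d\mathcal Q$ is a sum of morphisms $[\mathcal X]$ with $\mathcal X$ integral, finite and dominant over $U$: take the closures of the points of the generic cycle.

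Let $C(\Lambda,\kappa)$ be the cycle $[X]_{(\Lambda,\kappa)}$, considered for all degrees of $Q$ together. In each degree it depends continuously on $(\Lambda,\kappa)$. Let $M_\Lambda(Q)$ be the multiplicity of $Q$ in $C(\Lambda,0)$. The generic degree of $X$ in degrees $m=(m_i)$ is then
$$\sum_{\deg Q=m}M_\Lambda(Q).\tag{10}$$

By (7), only finitely many $M_\Lambda(Q)$ are nonzero. For these, all roots of $Q$ lie in the union $\Omega_\Lambda$ of the orbits of the roots of $\Lambda$. Also $Q_i(qz)$ divides $P_i(z)$, by (1). Lemma 1 for $S[z]$ gives $M_\Lambda(1,\dots,1)=1$.

### 4.2. Adding a singular point

Fix a node $i$. For $b\in\mathbb C$, let $\Lambda^b$ be obtained from $\Lambda$ by multiplying $\Lambda_i$ by $z-b$. Let $Q^b$ be obtained from $Q$ by multiplying $Q_i$ by $z-qb$.

**Lemma 9.** *Let $\Lambda$ be separated, let $b\notin\Omega_\Lambda\cup\{0\}$, and let $Q$ have all its roots in $\Omega_\Lambda$. Then*
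$$M_{\Lambda^b}(Q)=M_{\Lambda^b}(Q^b)=M_\Lambda(Q).$$

*Proof.* We first prove these equalities for $b=0$. Take $\kappa$ nonresonant with nonzero entries. Say that a tuple has *type 0* if none of its entries vanishes at $0$. Say that it has *type 1* if only its $i$th entry vanishes at $0$, and does so simply. The tuples of neither type form a closed set $\mathcal Z$. By Proposition 8, $X$ is flat at the points of type 0 or 1 over $(\Lambda^0,\kappa)$.

Consider an $S$-point of this fibre whose reduction has type 1. Since $P_i$ has a simple zero at $0$, equation (1) shows that $\tilde Q_i(0)$ is a unit. At $z=0$ it reads $(\kappa_i-1)Q_i(0)\tilde Q_i(0)=0$, so $Q_i(0)=0$ in $S$. Thus the $S$-points of the two types have the form $Q'$ and $(Q')^0$ respectively, with all $Q'_j(0)$ units.

For any tuple of either form, the functions $R_j$ differ from those of $(Q',\Lambda)$ by factors $\mathrm{const}\cdot z^{d_j}$, with $d_j$ depending only on the type. Conjugate by the corresponding element of the adjoint torus. This identifies its admissible solutions along nonzero orbits with those of $(Q',\Lambda)$ for the twist $(q^{d_j}\kappa_j)_j$.

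Along $\{0\}$ both problems have admissible solutions, by Lemma 7. For type 1 we use here that $\operatorname{Wr}:S[[z]]\to zS[[z]]$ is bijective. By Lemmas 6 and 4, the part of the fibre of each type is therefore isomorphic to a whole fibre over $\Lambda$. Those fibres are also covered by Proposition 8, so
$$C(\Lambda^0,\kappa)=C(\Lambda,\kappa')+C(\Lambda,\kappa'')^0+(\text{an effective cycle on }\mathcal Z).$$
Here $\kappa'$ and $\kappa''$ differ from $\kappa$ by fixed powers of $q$. Letting $\kappa\to0$ proves the equalities for $b=0$.

Now put $\kappa=0$ and vary $b$. By (7), $C(\Lambda^b,0)$ is supported on a finite list of products $Q\cdot Q''$. In each, $Q$ is independent of $b$ with roots in $\Omega_\Lambda$, and the roots of $Q''$ are fixed powers of $q$ times $b$. For $b$ outside a finite subset of $\Omega_\Lambda\cup\{0\}$ these products are distinct. Their multiplicities are therefore constant there, by continuity.

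As $b\to0$, the only product tending to $Q$ has $Q''=1$. A product tending to $Q^0$ has a single extra root, in its $i$th entry. If its multiplicity is nonzero, the condition $Q_i(qz)\mid P_i(z)$ forces this root to be $qb$. So the general case follows from the case $b=0$. ∎

### 4.3. The rank one condition

In the ring $\mathbb Q[Y_{i,a}^{\pm1}:a\in\mathbb C^\times]$ put
$$A_{i,w}=Y_{i,w}Y_{i,w/q}\prod_{j>i}Y_{j,w}^{a_{ij}}\prod_{j<i}Y_{j,w/q}^{a_{ij}}.$$
With roots counted with multiplicity, put
$$Y_\Lambda=\prod_i\prod_{\Lambda_i(a)=0}Y_{i,a},\qquad A_Q=\prod_i\prod_{Q_i(w)=0}A_{i,w},\qquad \chi_\Lambda=\sum_QM_\Lambda(Q)\,Y_\Lambda A_Q^{-1}.$$
The exponent of $Y_{j,a}$ in $Y_\Lambda A_Q^{-1}$ is $\operatorname{ord}_aR_j$. If $Y_{j,a}$ is given weight $\check\omega_j$, this monomial has weight $\mu$.

Let $\mathcal K_i$ be the $\mathbb Q$-subalgebra generated by the $Y_{j,a}^{\pm1}$ with $j\ne i$ and the elements $Y_{i,a}(1+A_{i,qa}^{-1})$.

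**Proposition 10.** *If $\Lambda$ is separated, then $\chi_\Lambda\in\mathcal K_i$ for every $i$.*

*Proof.* Fix $i$ and monic polynomials $Q_j^*$, $j\ne i$, with roots in $\Omega_\Lambda$. Let $P$ be the resulting polynomial $P_i$, rescaled to be monic. Encode a monic polynomial $D$ by the monomial $\tau_D=\prod_{D(w)=0}\tau_w$ in free variables. Put
$$\Theta_P=\prod_{P(b)=0}(1+\tau_{qb}),\qquad \phi=\sum_{Q_i}M_\Lambda(Q_i,Q^*)\,\tau_{Q_i}.$$
Let $\mathcal D$ be the finite set of monic $D$ such that $D(z)D(qz)$ divides $P$, and let $P_D$ be the monic quotient. We will prove that
$$\phi=\sum_{D\in\mathcal D}c_D\,\tau_D\Theta_{P_D}\quad\text{for some }c_D\in\mathbb Q.\tag{11}$$
This suffices. Substitute $\tau_w=A_{i,w}^{-1}$ and multiply by $Y_\Lambda A_{Q^*}^{-1}$. The $i$th part of $Y_\Lambda A_{Q^*}^{-1}\tau_D$ is $\prod_{P_D(b)=0}Y_{i,b}$, so each summand lands in $\mathcal K_i$. Then sum over $Q^*$.

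*Step 1: the group $SL_2$.* Here $X$ is the space of triples $(Q,\tilde Q,\kappa)$, with the degrees and leading coefficients of $Q,\tilde Q$ prescribed by (1). If $\deg Q\le\deg\Lambda$, it is regular of dimension $\dim\mathcal P$, so it is flat over $\mathcal P$ by Proposition 5. At $\kappa=0$, equation (1) is the factorization $\Lambda=-Q(qz)\tilde Q(z)$. Hence $C(\Lambda,0)$ is encoded by $\Theta_\Lambda$. This is clear for simple roots and follows in general by continuity.

*Step 2: irreducible components.* Let $m$ be large compared with $\deg P$. Let $U$ be the space of pairs $(F,\kappa_i)$, where $F$ is monic of degree $2m$ and the $\kappa_i$-line is localized as before. Let $\mathcal W\to U$ be the finite scheme of solutions of
$$\kappa_iQ_i(z)\tilde Q_i(qz)-Q_i(qz)\tilde Q_i(z)=PF,\qquad\deg Q_i=m.$$
Let $\Sigma$ be the set of roots of $P(z)P(z/q)$. For $D\in\mathcal D$, let $\mathcal W_D\subset\mathcal W$ be the locus where $\kappa_i\neq0$ and $(Q_i,\tilde Q_i)=D\cdot(Q',\tilde Q')$, with the vector $(Q',\tilde Q')$ nonzero at every point of $\Sigma$.

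We claim that $\mathcal W_D$ is irreducible. Since $F$ is free, the only equation is that $P_D$ divides $\kappa_iQ'(z)\tilde Q'(qz)-Q'(qz)\tilde Q'(z)$. This is a condition on the jets of $(Q',\tilde Q')$ of order $\deg P$ at $\Sigma$. For large $m$, taking these jets is a surjective affine-linear map.

Order $\Sigma$ so that $b$ precedes $qb$. Given the jet at $b$, whose value is nonzero, the condition on the jet at $qb$ consists of $\operatorname{ord}_bP_D$ independent linear equations. So the allowed jets form a tower of open subsets of vector bundles over the $\kappa_i$-line. This proves the claim.

At the generic point of a dominant component of $\mathcal W$, the polynomial $F$ has no root in $\mathbb C$. So the part of $\gcd(Q_i,\tilde Q_i)$ supported on $\Sigma$ belongs to $\mathcal D$. Hence every dominant component is the closure $\overline{\mathcal W}_D$ for a unique $D$.

Let $\Gamma_D$ be the family of $SL_2$-cycles for the polynomial $P_DF$ in degree $m-\deg D$, multiplied by $D$. It is a combination of the $[\overline{\mathcal W}_{D'}]$ with $D\mid D'$. If $\overline{\mathcal W}_D$ is dominant, its coefficient is positive, by the flatness in Step 1. By triangularity, the cycle of every dominant component is a rational combination of the $\Gamma_D$.

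*Step 3: comparison.* Map $U$ to the parameter space for $G$ by replacing $\Lambda_i$ with $\Lambda_iF$ and putting $\kappa_j=0$ for $j\ne i$. Pull back $[X]$, in the degrees $m$ and $\deg Q_j^*$, and decompose it into dominant components. Let $\Gamma$ be the sum, with multiplicities, of those on which $Q_j=Q_j^*$ for all $j\neq i$. By (1) they are components of $\mathcal W$. So $\Gamma=\sum c_D\Gamma_D$ with $c_D\in\mathbb Q$.

Evaluate this identity at $\kappa_i=0$ and at an $F$ whose roots are simple, nonzero and in distinct orbits outside $\Omega_\Lambda$. By (7), on each component of the pulled-back cycle, $Q_j$ for $j\ne i$ is a constant polynomial times a divisor of a product of shifts of $F$. So at our point $\Gamma$ is exactly the part of the cycle where $Q_j=Q_j^*$ for all $j\ne i$.

On this part $Q_i(qz)$ divides $PF$. Repeated use of Lemma 9 shows that it is encoded by the degree $m$ part of $\phi\,\Theta_F$. By Step 1, the degree $m$ part of
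$$\Big(\phi-\sum_Dc_D\tau_D\Theta_{P_D}\Big)\Theta_F$$
therefore vanishes. The first factor has degree at most $\deg P\le m$ and shares no variable with $\Theta_F$. The polynomial $\Theta_F$ has nonzero parts in all degrees up to $2m$. So the first factor is zero, which is (11). ∎

### 4.4. Proof of Theorem A

We use two results of Frenkel and Mukhin for the simply laced algebra $\mathfrak g'$ [FM, Theorem 4.1 and §5]. Put
$$\mathsf A_{i',b}=\mathsf Y_{i',b\hbar}\mathsf Y_{i',b/\hbar}\prod_{j'\sim i'}\mathsf Y_{j',b}^{-1}.$$

- The $q$-character of a fundamental module is $\mathsf Y_{i',b}\,(1+\text{a sum of nontrivial monomials in the }\mathsf A^{-1})$.
- For every node $j'$, it lies in the ring $\mathcal K'_{j'}$ generated by the $\mathsf Y_{k',b}^{\pm1}$ with $k'\ne j'$ and the $\mathsf Y_{j',b}(1+\mathsf A_{j',b\hbar}^{-1})$.

Call a monomial *$i$-dominant* if its exponents of all $Y_{i,a}$ are nonnegative. The algebra $\mathcal K_i$ is spanned by elements of the form "an $i$-dominant monomial plus terms of lower weight", one for each $i$-dominant monomial. So every monomial of maximal weight in an element of $\mathcal K_i$ is $i$-dominant. The same holds for $\mathcal K'_{j'}$.

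We now fold, following [FHR, §4]. Choose integers $\epsilon_i$ with $\epsilon_j=\epsilon_i-1$ for adjacent $i<j$. Consider the homomorphism
$$\mathsf Y_{i',a\hbar^{\epsilon_i}}\mapsto Y_{i,a},\qquad i=\pi(i').$$
It sends $\mathsf A_{i',w\hbar^{\epsilon_i-1}}$ to $A_{i,w}$.

It also maps $\bigcap_{i'\in J}\mathcal K'_{i'}$ into $\mathcal K_i$, where $J=\pi^{-1}(i)$. To see this, consider the products of elements $\mathsf Y_{k',b}^{\pm1}$ with $k'\notin J$ and $\mathsf Y_{i',b}(1+\mathsf A^{-1}_{i',b\hbar})$ with $i'\in J$. They map into $\mathcal K_i$. They lie in the intersection, because $J$ has no adjacent nodes. They span it, as one sees by repeatedly removing monomials of maximal weight. This process ends, since subtracting roots in $J$ from a given weight produces only finitely many $J$-dominant weights.

Take $\Lambda$ separated and such that $\prod\Lambda_j$ has simple roots. Let $\Phi$ be the product of the folded fundamental $q$-characters whose highest monomials multiply to $Y_\Lambda$. By Proposition 10, $\chi_\Lambda-\Phi$ lies in every $\mathcal K_i$. It is a combination of monomials $Y_\Lambda A_Q^{-1}$ with $Q\ne(1,\dots,1)$. If it is nonzero, one of these monomials is $i$-dominant for all $i$, so all the corresponding $R_j$ are polynomials.

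This is impossible. Choose $a$ in an orbit containing roots of $Q$, so that they all have the form $q^ka$ with $k>0$. Let $p_1$ and $p_2$ be the first and last indices with $y_p(a)=0$. By (5), with all $\kappa_j=1$, regularity of $\rho_{p_1-r}$ and $\rho_{p_2}$ at $a$ forces $\ell_{p_1-r}(a)=\ell_{p_2}(a)=0$. But at most one $\ell_p$ vanishes at $a$.

Hence $\chi_\Lambda=\Phi$. By (10), the finite morphism $X\to\mathcal P$ has generic degree $\dim W(\lambda)_\mu$, and every fibre has at least this length. If $\Lambda$ is separated, Lemma 4 shows that Proposition 8 applies at every point of $X_\mu(\Lambda,Z)$. So this fibre is a local complete intersection of exactly that length. ∎

## 5. Proof of Theorem C

Fix $Z$. Let $\mathcal L$ be the affine space of tuples $\Lambda$, and let $X_Z\to\mathcal L$ be the corresponding finite family. Let $\mathcal Q^\circ\subset\mathcal Q$ be the open set where $\prod_iQ_i(z)Q_i(qz)$ has simple roots. Define $\mathcal B\subset\mathcal Q^\circ\times\mathcal L$ by the equations (2).

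On $\mathcal Q^\circ$, equation (2) says that $R_i(z/q)+\kappa_iR_i(z)$ is regular at $w$. It follows from (1), so the part of $X_Z$ over $\mathcal Q^\circ$ is a closed subscheme of $\mathcal B$.

Conversely, (2) implies that (1) has a polynomial solution, as in [FKSZ, Theorem 6.4]. Indeed, choose $\phi=\sum_wc_w/(z-w)$ with $R_i+\phi$ regular at the roots $w$ of $Q_i$. Then $\kappa_i\phi(qz)-\phi(z)-R_i$ is a polynomial, which can be removed by adding a polynomial to $\phi$. Take $\tilde Q_i=Q_i\phi$.

Each equation (2) is a linear relation, with nonzero coefficients, between $\Lambda_i(w)$ and $\Lambda_i(w/q)$. The values of $\Lambda_i$ at any $2m_i+1$ points can be prescribed freely. So $\mathcal B$ is an affine bundle over $\mathcal Q^\circ$, and it is smooth and irreducible of dimension $\dim\mathcal L$. Moreover, no relation $\Lambda_j(q^kw)=0$ or $w'=q^kw$, for distinct roots $w,w'$ of $\prod Q_i$, holds identically on it.

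**Claim.** *Every irreducible component of $X_Z$ dominating $\mathcal L$ meets $\mathcal Q^\circ\times\mathcal L$.*

The claim implies the theorem. If there is no dominant component, the general fibre is empty. Otherwise the only dominant component is the closure of $\mathcal B$, and $X_Z$ coincides with $\mathcal B$ over $\mathcal Q^\circ$. The general fibre is then reduced. The relations above cut out countably many proper closed subsets, whose images in $\mathcal L$ are not dense. In both cases a very general $\Lambda$ is separated with simple roots, so Theorem A gives the number of points. Theorem B shows that they exhaust the solutions in question.

*Proof of the claim.* Choose a point $x=(Q,\Lambda)$ of the component that lies on no other component and has $\Lambda$ separated. We construct points of $X_Z$ over $\mathcal Q^\circ$ arbitrarily close to $x$.

For each orbit containing roots of $Q$, take $a,T_p,g_p$ from the proof of Proposition 8, with $S=\mathbb C$. These functions are holomorphic on a small closed disc $\Delta$ about $a$, in which the $y_p$ and $\ell_p$ have no zero except possibly $a$.

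Replace $T_p$ by $T_p+\varepsilon_p$, with small constants $\varepsilon_p$, keeping $g_0$ and the $\ell_p$. The recursion gives new elements $g'_p$. Put $y'_p=y_p$ for $p\le r$, and $y'_{p+r}=\eta_{j(p)}g'_p\xi_{j(p)}$. The primed version of (9) holds, and $y'_p$ has as many zeros in $\Delta$ as $y_p$.

We choose the $\varepsilon_p$ successively so that the zeros of each $y'_{p+r}$ are simple and avoid the orbits of $a$ and of all zeros chosen earlier. To see that this is possible, put $j=j(p)$ and let $b$ be a zero of $y'_p$. The minors $\eta_lg'_{p-1}\xi_l$ with $l\ne j$ are $y'_{p+1},\dots,y'_{p+r-1}$. They are nonzero at $b$ by induction. So $g'_{p-1}(b)\in B_-s_jB_+$, and $\eta_je_jg'_{p-1}(b)\xi_j\ne0$.

By (9), $y'_{p+r}(b)\ne0$. The zeros of $y'_{p+r}$ therefore form the level set at $-\varepsilon_p$ of a meromorphic function independent of $\varepsilon_p$. All but countably many small $\varepsilon_p$ work.

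Let $Q'_j$ be the monic polynomial with roots $q^{k(p)}b$, where $j(p)=j$ and $y'_p(b)=0$, taken over all the orbits. For small $\varepsilon$, the tuple $Q'$ is close to $Q$, lies in $\mathcal Q^\circ$, and satisfies (N).

Define $\rho'_p$ and $v'_p$ from the $y'_p$ and $\ell_p$ by the formulas of §2.2. By (9) and induction, $v'_p\in N_-g'_p$. Hence the function
$$\eta_jv'_pf_j\xi_j=y'_{p+r}\,(\rho'_p+\rho'_{p-r}+\rho'_{p-2r}+\cdots),\qquad j=j(p),$$
is holomorphic. It follows that $\rho'_p+\rho'_{p-r}$ is regular at every zero of $y'_p$.

The ratios $y'_p(z)/Q'_{j(p)}(q^{k(p)}z)$ are holomorphic units on $\Delta$, tending uniformly to $1$ as $\varepsilon\to0$. So $\rho'_p$ equals the function $\rho_p$ of the pair $(Q',\Lambda)$ times a holomorphic function $\theta_p$ tending to $1$. Require
$$\Lambda'_j(q^{k(p)}z)=\theta_p(z)\,\Lambda_j(q^{k(p)}z)\quad\text{at the zeros of }y'_py'_{p+r},\text{ for all }p\text{ with }j(p)=j.$$
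These are $2m_j$ interpolation conditions. Solve them with $\deg(\Lambda'_j-\Lambda_j)<2m_j$. Hermite's contour formula, on the disjoint discs $q^k\Delta$, shows that $\Lambda'_j\to\Lambda_j$.

The functions $\rho_p$ of $(Q',\Lambda')$ now have the same residues as the $\rho'_p$. So $(Q',\Lambda')$ satisfies (2), and hence (1). By Theorem B it lies in $X_Z$. It tends to $x$ as $\varepsilon\to0$, which proves the claim. ∎
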